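\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Gh}{\widehat{\mathbf{G}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\title{Reconstructing trees from generalized degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Tang showed that the \emph{chromatic symmetric function} $\X_T$ of a tree determines its \emph{generalized degree polynomials} $\G^{(m)}_T$, and asked whether one of these polynomials distinguishes trees. We prove that $\G^{(2)}_T$ distinguishes all trees once a single statistic, the degree sum of one vertex set, is added to it. In particular, one three-state partition function is a complete invariant of trees, and three states are necessary. Without the extra statistic, we prove that $\X_T$ determines $T$ in two families built from rooted trees of arbitrary shape. The first consists of the trees in which three of the largest branches at some vertex are isomorphic; here $\G^{(2)}_T$ suffices. The second consists of the trees formed by stringing at least nine rooted trees of equal order along a path; here $\G^{(4)}_T$ suffices. Whether $\X_T$ distinguishes all trees remains open.
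\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} $\X_G$ of a graph $G$ counts the proper colorings of $G$ according to the sizes of their color classes. In the paper that introduced it, Stanley \cite{stanley} exhibited two graphs with the same chromatic symmetric function and raised the following problem.

\begin{question}\label{q:stanley}
If $T$ and $T'$ are trees with $\X_T=\X_{T'}$, are $T$ and $T'$ isomorphic?
\end{question}

The answer is known to be yes for trees with at most $29$ vertices \cite{heil} and for several infinite families. These include spiders \cite{mmw}, caterpillars \cite{az,loebl}, trees with two vertices of degree at least three \cite{wang}, trees of diameter at most five \cite{got}, and certain trees whose internal vertices can be told apart by their numbers of adjacent leaves \cite{zeng}. Orellana and Tomba \cite{ot} recently reduced the question to trees in which every internal vertex is adjacent to a leaf.

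A second line of work looks for simpler invariants inside $\X_T$. Crew \cite{crew} conjectured that $\X_T$ determines the \emph{generalized degree polynomial} $\G_T$, which counts vertex sets by their size, internal edges and boundary edges. Aliste-Prieto, Martin, Wagner and Zamora \cite{apmwz} proved this. Liu and Tang \cite{liutang} extracted local data about $T$ from $\G_T$, such as the number of edges whose ends have prescribed degrees. They also defined polynomials $\G^{(m)}_T$ that count $m$-tuples of disjoint vertex sets, and showed that $\X_T$ determines all of them. Since $\G^{(1)}_T=\G_T$ takes the same value on two trees with $11$ vertices, they asked for the following strengthening of Question~\ref{q:stanley}.

\begin{question}\label{q:order}
Is there a fixed $m$ for which $\G^{(m)}_T$ is a complete invariant of trees?
\end{question}

We do not settle either question in full. Our first result is that $m=2$ works after one addition. The polynomial $\G^{(2)}_T$ records only the total number of boundary edges of a pair $(A_1,A_2)$. If it also records the degree sum of $A_1$, then it determines \emph{every} tree (Theorem~\ref{thm:complete}). For a single set, the degree sum is already recorded by $\G_T$. Thus Question~\ref{q:stanley} is equivalent to a version of Crew's conjecture for two sets. The closest earlier result that we know of is Nishimura's theorem \cite{nishimura} that a Kneser analogue of $\X_T$, in infinitely many variables, distinguishes trees. Our invariant has six variables and is the partition function of a spin model with three states.

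We then turn to $\G^{(m)}_T$ itself, and answer both questions affirmatively for two families (Theorem~\ref{thm:families}). The first contains every tree with an automorphism of odd order that fixes exactly one vertex. The second consists of long paths whose vertices carry rooted trees of a common order. In each case the rooted trees involved may have any shape, and the tree is distinguished from all other trees, not only from those in its family.

All three proofs end with the theorem of Gordon and McMahon \cite{gm} that a rooted tree is determined by a two-variable polynomial, so the work lies in finding a root. Centroids and large connected blocks were used for related purposes by Orellana and Scott \cite{os} and by Loebl and Sereni \cite{loebl}. Our use of the first asymmetry of a sequence to fix its direction is modeled on the work of Billera, Thomas and van Willigenburg \cite{btvw}.

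Section~\ref{sec:background} recalls the invariants and the facts about rooted trees that we need. Section~\ref{sec:results} states the main theorems, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:sums} compares the new invariant with $\X_T$ and poses two problems.

\section{Generalized degree polynomials and rooted trees}\label{sec:background}

\subsection{Notation and conventions}

Throughout, $T$ is a tree of order $|T|=n$. For $A\subseteq V(T)$, let $e(A)$ be the number of edges with both ends in $A$. Let $d(A)$ be the number of \emph{boundary edges} of $A$, those with exactly one end in $A$. Then $A$ induces a forest with $|A|-e(A)$ components, and
\begin{equation}\label{eq:degsum}
\sum_{v\in A}\deg(v)=2e(A)+d(A).
\end{equation}
A \emph{subtree} is a nonempty connected set of vertices, that is, a set $C$ with $e(C)=|C|-1$.

The \emph{sides} of an edge are the two components left by deleting it. The \emph{branches} at a vertex $c$ are the components of $T-c$, each rooted at its vertex adjacent to $c$. Isomorphisms of rooted trees preserve roots. By Jordan's classical theorem, either $T$ has a unique edge whose sides both have order $n/2$, or it has a unique vertex whose branches all have order less than $n/2$, and not both. We call this edge the \emph{central edge} and this vertex the \emph{centroid}.

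We write $[t^k]F$ for the coefficient of $t^k$ in $F$. A primed symbol always refers to a second tree $T'$.

\subsection{The generalized degree polynomials}

The chromatic symmetric function is $\X_T=\sum_\kappa\prod_v x_{\kappa(v)}$, where $\kappa$ runs over the proper colorings of $T$ by positive integers. For disjoint sets $A_1,\dots,A_m\subseteq V(T)$, let $d(A_1,\dots,A_m)$ count the edges that are boundary edges of at least one $A_i$.

\begin{defn}[\cite{liutang}]
The \emph{generalized degree polynomial of order $m$} is
\[
\G^{(m)}_T=\sum_{(A_1,\dots,A_m)} y^{d(A_1,\dots,A_m)}\prod_{i=1}^m x_i^{|A_i|}z_i^{e(A_i)},
\]
summed over all tuples of disjoint, possibly empty, subsets of $V(T)$. We put $\G_T=\G^{(1)}_T$.
\end{defn}

\begin{proposition}[{\cite[Section 5]{liutang}}]\label{prop:LT}
For every $m$, the function $\X_T$ determines $\G^{(m)}_T$.
\end{proposition}

Setting $x_m=0$ turns $\G^{(m)}_T$ into $\G^{(m-1)}_T$. The terms of $\G_T$ with $e(A)=|A|-1$ give the polynomial
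\[
P_T(x,w)=\sum_{C\text{ a subtree}}x^{|C|}w^{d(C)}.
\]
The subtrees with $d(C)=1$ are the sides of the edges. Hence $\G_T$ determines the number of edges whose sides have any prescribed orders.

\subsection{Rooted trees}

For a rooted tree $A$, let
\[
R_A(x,w)=\sum_C x^{|C|}w^{d(C)},
\]
where $C$ runs over the subtrees of $A$ that contain the root and $d(C)$ is computed in $A$. We write $R_{T,c}$ when $T$ is rooted at $c$. Up to a change of variables, the next lemma is due to Gordon and McMahon \cite{gm}. We include the short proof.

\begin{lemma}\label{lem:rooted}
The polynomial $R_A$ determines the rooted tree $A$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_k$ be the branches at the root. A subtree containing the root either misses $B_i$ or contains the root of $B_i$. Therefore
\begin{equation}\label{eq:recursion}
R_A=x\prod_{i=1}^k(R_{B_i}+w).
\end{equation}
For any rooted tree $B$, the polynomial $R_B+w$ is monic in $x$, is congruent to $x^{|B|}$ modulo $w$, and takes the value $w$ at $x=0$. It is irreducible by Eisenstein's criterion. By unique factorization, $R_A$ determines the multiset of the $R_{B_i}$, and we conclude by induction.
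\end{proof}

\section{Reconstruction theorems}\label{sec:results}

We begin by adding one variable to $\G^{(2)}_T$.

\begin{defn}
The \emph{refined degree polynomial} of $T$ is
\[
\Gh_T=\sum_{(A_1,A_2)} q^{d(A_1)}\,y^{d(A_1,A_2)}\,x_1^{|A_1|}x_2^{|A_2|}z_1^{e(A_1)}z_2^{e(A_2)},
\]
summed over all pairs of disjoint subsets of $V(T)$.
\end{defn}

At $q=1$ this is $\G^{(2)}_T$. By \eqref{eq:degsum}, recording $d(A_1)$ amounts to recording the degree sum of $A_1$.

\begin{theorem}\label{thm:complete}
Every tree $T$ is determined up to isomorphism by $\Gh_T$.
\end{theorem}

A \emph{spin model with $k$ states} consists of real numbers $a_i$ and $b_{ij}=b_{ji}$ for $1\le i,j\le k$. Its \emph{partition function} on $T$ is
\[
\sum_{\sigma\colon V(T)\to\{1,\dots,k\}}\ \prod_{v\in V(T)}a_{\sigma(v)}\prod_{uv\in E(T)}b_{\sigma(u)\sigma(v)}.
\]

\begin{corollary}\label{cor:spin}
There is a spin model with three states whose partition function takes different values on any two non-isomorphic trees. There is no such model with two states.
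\end{corollary}

\begin{proof}
Let states $1$, $2$ and $3$ stand for $A_1$, $A_2$ and the remaining vertices. Then $\Gh_T$ is the partition function with
\[
(a_i)=(x_1,x_2,1),\qquad (b_{ij})=\begin{pmatrix}z_1&qy&qy\\ qy&z_2&y\\ qy&y&1\end{pmatrix}.
\]
Give the six variables algebraically independent real values and apply Theorem~\ref{thm:complete}. Every partition function with two states is determined by $\G_T$, so it agrees on the two trees of \cite[Figure 1]{liutang}.
\end{proof}

Our second theorem needs no extra variable. It involves the following construction.

\begin{defn}
Let $W_1,\dots,W_r$ be rooted trees, all of the same order. The \emph{string} with \emph{beads} $W_1,\dots,W_r$ is the tree obtained from their disjoint union by joining the root of $W_i$ to the root of $W_{i+1}$ for $1\le i<r$.
\end{defn}

\begin{theorem}\label{thm:families}
Let $T$ and $T'$ be trees. Then $T\cong T'$ in each of the following cases:
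\begin{enumerate}[label=(\roman*)]
\item\label{part:triple} At some vertex of $T$, three of the branches of largest order are isomorphic, and $\G^{(2)}_T=\G^{(2)}_{T'}$.
\item\label{part:string} The tree $T$ is a string with at least nine beads, and $\G^{(4)}_T=\G^{(4)}_{T'}$.
\end{enumerate}
In particular, each such tree $T$ is determined by $\X_T$.
\end{theorem}

The last sentence follows from Proposition~\ref{prop:LT}. Part~\ref{part:triple} assumes nothing about the remaining branches, and part~\ref{part:string} allows the beads to be all different.

\begin{example}
Suppose $n>1$ and $T$ has an automorphism of odd order with exactly one fixed vertex $c$. It permutes the branches at $c$ in cycles of length at least three, so part~\ref{part:triple} applies. Part~\ref{part:triple} also covers every spherically symmetric tree whose root has degree at least three.
\end{example}

\section{Trees from generalized degree polynomials}\label{sec:proofs}

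\subsection{Locating the centroid}

The purpose of the variable $q$ is to recognize when $A_2$ is a whole component of $T-A_1$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $C$ and $K$ be disjoint subtrees. Then $d(C,K)=d(C)$ if and only if every boundary edge of $K$ ends in $C$, that is, if and only if $K$ is a component of $T-C$. Hence $\Gh_T$ determines, for each $l$, the polynomial
\[
Q_l(x,w)=\sum_{(C,K)}x^{|C|}w^{d(C)},
\]
where $C$ is a subtree and $K$ is a component of $T-C$ of order $l$. It also determines $n$ and $P_T$, and so it determines whether $T$ has a centroid or a central edge.

Suppose that $T$ has a centroid $c$. If $c\in C$, then every component of $T-C$ lies in a branch at $c$ and has order less than $n/2$. If $c\notin C$, then $C$ lies in one branch. In this case the component of $T-C$ containing $c$ has order greater than $n/2$, and it is the only one that does. Therefore
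\[
R_{T,c}=P_T-\sum_{l>n/2}Q_l,
\]
and Lemma~\ref{lem:rooted} recovers $T$.

Now suppose that $T$ has a central edge. Let $A$ and $B$ be its sides, rooted at its ends. If $C$ contains neither end, then $T-C$ has a component of order greater than $n/2$. If $C$ contains exactly one end, then the opposite side is a component of order $n/2$. In both cases all other components have order less than $n/2$. If $C$ contains both ends, then every component has order less than $n/2$. Therefore
\[
w(R_A+R_B)=Q_{n/2},\qquad R_AR_B=P_T-\sum_{l\ge n/2}Q_l.
\]
The sum and product determine the unordered pair $\{R_A,R_B\}$. By Lemma~\ref{lem:rooted} they determine $\{A,B\}$, and hence $T$.
\end{proof}

\begin{example}
For the path with three vertices, $P_T=x^3+2x^2w+xw^2+2xw$ and $Q_2=2xw$. The difference is $x(x+w)^2$, which by \eqref{eq:recursion} describes a root with two branches of order one.
\end{example}

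\subsection{Three isomorphic branches}

Without $q$, we can still be sure that a subtree contains the centroid when it is larger than every branch. This gives the leading coefficients of a product like \eqref{eq:recursion}. We will introduce a variable in which this product has only real roots, and use a triple root to show that the leading coefficients force the rest.

\begin{proof}[Proof of Theorem~\ref{thm:families}\ref{part:triple}]
Let $c$ be the given vertex, with branches $B_1,B_2,\dots$. Suppose that $B_1,\dots,B_s$ have order $b$, that the others are smaller, and that $B_1\cong B_2\cong B_3$. Then $n>3b$. Every edge of $T$ has a side of order at most $b$, and exactly $s$ edges have a side of order $b$. The same holds in $T'$. So $T'$ has a centroid $c'$, and its branches have order at most $b$. The smaller side of each edge lies in a branch at $c'$, so exactly $s$ of these branches, say $B'_1,\dots,B'_s$, have order $b$.

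Define
\[
f(u)=\prod_{i\le s}(u+R_{B_i}+w),\qquad H=x\prod_{i>s}(R_{B_i}+w),
\]
and define $f'(u)$ and $H'$ from $T'$ in the same way. Expanding as in \eqref{eq:recursion} gives
\[
Hf(u)=\sum_{C\ni c}\ \sum_J x^{|C|}w^{d(C)-|J|}u^{|J|},
\]
where $C$ is a subtree and $J$ is a set of branches of order $b$ disjoint from $C$.

Let $k>b$, and consider the pairs $(A_1,A_2)$ of disjoint sets with
\[
|A_1|=k,\qquad e(A_1)=k-1,\qquad |A_2|=jb,\qquad e(A_2)=j(b-1).
\]
The subtree $A_1$ is too large to fit in a branch, so it contains $c$. The set $A_2$ has $j$ components. Each lies in a branch, so each is an entire branch of order $b$. In particular $d(A_1,A_2)=d(A_1)$. These pairs therefore correspond exactly to the pairs $(C,J)$ with $|C|=k$ and $|J|=j$. It follows that $\G^{(2)}_T$ determines $[x^k]Hf(u)$ for all $k>b$. The same reasoning applies to $T'$. Hence
\begin{equation}\label{eq:theta}
\Theta(u):=Hf(u)-H'f'(u)=\sum_{j=0}^s\Theta_j(x,w)\,u^j,
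\end{equation}
where each $\Theta_j$ is divisible by $x$ and has degree at most $b$ in $x$.

If $\Theta=0$, then setting $u=0$ gives $R_{T,c}=R_{T',c'}$, and we are done by Lemma~\ref{lem:rooted}. Suppose instead that $\Theta\ne0$. Fix a real value of $w$ for which $\Theta$ remains a nonzero polynomial in $x$ and $u$, and let $l$ be its degree in $u$. For large real $x$, put
\[
\theta_x(v)=\frac{\Theta(x^bv)}{\Theta_l(x,w)\,x^{lb}},\qquad
\varphi_x(v)=\frac{x^{-sb}f(x^bv)}{\theta_x(v)}.
\]
For $j<l$ we have $\deg_x\Theta_j+jb\le lb<\deg_x\Theta_l+lb$. So $\theta_x(v)\to v^l$ coefficientwise as $x\to\infty$. Similarly $x^{-sb}f(x^bv)\to(v+1)^s$. Thus $\varphi_x$ is holomorphic near the disk $D=\{|v+1|\le\frac12\}$ for large $x$, and converges uniformly there to $(v+1)^sv^{-l}$. The derivative of the limit is
\[
(v+1)^{s-1}\,v^{-l-1}\bigl((s-l)v-l\bigr),
\]
and its last factor has no zero in $D$. By Hurwitz's theorem, $d\varphi_x/dv$ has exactly $s-1$ zeros in $D$, counted with multiplicity, once $x$ is large.

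The roots of $f(x^bv)$ and of $f'(x^bv)$ are real and tend to $-1$. Fix $x$ so large that, in addition, they all lie in $D$ and $H,H'\ne0$. By \eqref{eq:theta},
\[
\frac{f}{\Theta}-\frac1H=\frac{H'f'}{H\Theta}.
\]
So for the nonzero real constant $\kappa=\Theta_l(x,w)\,x^{(l-s)b}/H$, the function $\varphi_x-\kappa$ vanishes at the $s$ roots of $f'(x^bv)$, with the same multiplicities. Let $v_1<\dots<v_p$ be the distinct roots. They account for $s-p$ zeros of $d\varphi_x/dv$. Since $\varphi_x$ is real on the real axis, Rolle's theorem gives a further zero in each of the $p-1$ intervals between them. This exhausts the $s-1$ zeros. Hence every zero of $d\varphi_x/dv$ in $D\setminus\{v_1,\dots,v_p\}$ is simple.

However, $B_1\cong B_2\cong B_3$ gives a zero $v_0\in D$ of $\varphi_x$ of multiplicity at least three. It is a multiple zero of $d\varphi_x/dv$, and it is not among $v_1,\dots,v_p$ because $\varphi_x(v_0)=0\ne\kappa$. This contradiction shows that $\Theta=0$.
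\end{proof}

\subsection{Strings}

To treat strings we must read a sequence up to reversal from sums over its intervals. We isolate the required algebra first.

For a sequence $a=(a_1,\dots,a_r)$ and $I\subseteq\{1,\dots,r\}$, write $a(I)=\sum_{v\in I}a_v$. Call $a$ \emph{symmetric} if $a_{r+1-v}=a_v$ for all $v$, and \emph{antisymmetric} if $a_{r+1-v}=-a_v$ for all $v$. Given positive integers $j_1,\dots,j_m$ with sum $r$, an \emph{arrangement of type $(j_1,\dots,j_m)$} is a tuple $(I_1,\dots,I_m)$ of intervals that partition $\{1,\dots,r\}$, in any order, with $|I_i|=j_i$. There are $m!$ of these, and the reflection $v\mapsto r+1-v$ permutes them.

\begin{lemma}\label{lem:bilinear}
Let $r\ge9$, and let $a$ and $g$ be antisymmetric sequences in a field of characteristic zero. Suppose that
\begin{equation}\label{eq:bilinear}
\sum_{(I_1,\dots,I_m)}\bigl(a(I_1)g(I_2)+g(I_1)a(I_2)\bigr)=0
\end{equation}
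for every type $(j_1,\dots,j_m)$ with $2\le m\le4$ and $j_1,j_2\ge2$, where the sum is over the arrangements of that type. Then $a=0$ or $g=0$.
\end{lemma}

\begin{proof}
For $0\le p,s\le r$, put
\[
\alpha(p)=a_1+\dots+a_p,\qquad \gamma(p)=g_1+\dots+g_p,\qquad
\beta(p,s)=\alpha(p)\gamma(s)+\gamma(p)\alpha(s).
\]
Antisymmetry gives $\alpha(r-p)=\alpha(p)$ and $\gamma(r-p)=\gamma(p)$. So $\beta(p,s)=\beta(s,p)=\beta(r-p,s)$ and $\beta(0,s)=0$. We will show that $\beta$ vanishes identically.

Write $i=j_1$ and $j=j_2$. Reflection does not change the summand in \eqref{eq:bilinear}, so we may sum only over the arrangements with $I_1$ to the left of $I_2$. If $p$ indices precede $I_1$ and $s$ indices follow $I_2$, then $a(I_1)=\alpha(p+i)-\alpha(p)$ and $a(I_2)=\alpha(s)-\alpha(s+j)$, and likewise for $g$. The summand is then $-\nabla(p,s)$, where
\[
\nabla(p,s)=\beta(p+i,s+j)-\beta(p,s+j)-\beta(p+i,s)+\beta(p,s).
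\]

The type $(i,j)$ gives
\begin{equation}\label{eq:two}
\beta(i,j)=0\qquad(i,j\ge2,\ i+j=r).
\end{equation}
The type $(i,j,k)$ gives $\nabla(0,0)+\nabla(k,0)+\nabla(0,k)=0$. By \eqref{eq:two} this reads
\begin{equation}\label{eq:three}
\beta(i,j)=\beta(i,k)+\beta(j,k)\qquad(i,j\ge2,\ k\ge1,\ i+j+k=r).
\end{equation}
When $k\ge2$ we may permute $i,j,k$ in \eqref{eq:three}, which forces all three terms to vanish. Thus
\begin{equation}\label{eq:large}
\beta(i,j)=0\qquad(i,j\ge2,\ i+j\le r-2).
\end{equation}

Next take a type $(i,j,k,1)$; one exists for each $1\le k\le r-5$. Among the twelve arrangements, $(p,s)$ takes the values $(0,0)$, $(k+1,0)$ and $(0,k+1)$ twice each. At these values $\nabla$ vanishes, by \eqref{eq:two} and \eqref{eq:large}. By \eqref{eq:two} and \eqref{eq:three}, the other six arrangements contribute
\begin{align*}
\nabla(k,0)+\nabla(1,0)&=\beta(k+i,1)+\beta(1+i,k),\\
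\nabla(0,k)+\nabla(0,1)&=\beta(k+j,1)+\beta(1+j,k),\\
\nabla(k,1)&=\beta(1,k)-\beta(1+j,k)-\beta(k+i,1),\\
\nabla(1,k)&=\beta(1,k)-\beta(k+j,1)-\beta(1+i,k).
\end{align*}
The total is $2\beta(1,k)$, so $\beta(1,k)=0$ for $k\le r-5$. Since $r\ge9$, we have $\lfloor r/2\rfloor\le r-5$, and reflection gives $\beta(1,k)=0$ for all $k$. Now \eqref{eq:three} with $k=1$ gives $\beta(i,j)=0$ when $i+j=r-1$. Together with \eqref{eq:two} and \eqref{eq:large}, this shows that $\beta(p,s)=0$ whenever $p+s\le r$, and hence always.

If $a\ne0$, choose $p$ with $\alpha(p)\ne0$. Then $\beta(p,p)=0$ gives $\gamma(p)=0$, and $\beta(p,s)=0$ gives $\gamma(s)=0$ for all $s$. So $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}\ref{part:string}]
Let $T$ have beads $W_1,\dots,W_r$ of order $b$.

\emph{Step 1: $T'$ is a string.} Call an edge \emph{deep} if both its sides have order at least $b$. The deep edges of $T$ are the $r-1$ edges between beads. Their sides have orders $jb$ and $(r-j)b$ for $1\le j<r$. So $T'$ also has $r-1$ deep edges, with sides of these orders. Deleting them leaves $r$ components. Each has order divisible by $b$, and so each has order exactly $b$. An edge that lies between two deep edges is deep. Hence the deep edges of $T'$ form a tree with $r$ vertices, one in each component. The leaves of this tree correspond to the deep edges with a side of order $b$, of which there are two. So this tree is a path, and $T'$ is a string with beads $W'_1,\dots,W'_r$ of order $b$.

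\emph{Step 2: sums over arrangements.} For $1\le v\le r$ and an interval $I$, put
\[
F_v(t)=t^bR_{W_v}(t^{-1},w),\qquad F_I=\prod_{v\in I}F_v.
\]
The polynomial $F_v$ has constant term $1$ and degree less than $b$ in $t$. Fix a type $(j_1,\dots,j_m)$ with $m\le4$, and integers $0\le e_i<b$ such that $e_i=0$ whenever $j_i=1$. We claim that
\begin{equation}\label{eq:data}
\sum_{(I_1,\dots,I_m)}\ \prod_{i=1}^m[t^{e_i}]F_{I_i}
=\sum_{(I_1,\dots,I_m)}\ \prod_{i=1}^m[t^{e_i}]F'_{I_i}.
\end{equation}

Consider disjoint subtrees $C_1,\dots,C_m$ of $T$ with $|C_i|=j_ib-e_i$. Each has at least $b$ vertices, so it contains the root of some bead. The beads whose roots lie in $C_i$ form an interval $I_i$, and $C_i$ is contained in the union of these beads. Hence $|I_i|\ge j_i$. The intervals are disjoint and $\sum j_i=r$, so they form an arrangement of the given type.

To choose $(C_1,\dots,C_m)$ is therefore to choose an arrangement and a subtree containing the root in each bead, so that $e_i$ vertices in total are omitted from the beads of $I_i$. The boundary edges of the tuple are $m-1$ edges between beads, together with the boundary edges of the chosen subtrees within their beads. So the left side of \eqref{eq:data} equals
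\[
\sum_{(C_1,\dots,C_m)}w^{d(C_1,\dots,C_m)-(m-1)},
\]
which is determined by $\G^{(4)}_T$. The same holds for $T'$, and the claim follows.

\emph{Step 3: the first difference is antisymmetric.} Write $\log F_v=\sum_{k\ge1}\lambda^{(k)}_vt^k$ with $\lambda^{(k)}_v\in\Q[w]$. Then
\begin{equation}\label{eq:exp}
[t^k]F_I=\lambda^{(k)}(I)+\pi_k\bigl(\lambda^{(1)}(I),\dots,\lambda^{(k-1)}(I)\bigr)
\end{equation}
for a polynomial $\pi_k$ that depends only on $k$.

Suppose that $T\not\cong T'$. By Lemma~\ref{lem:rooted}, in either of the two directions in which the beads of $T'$ can be numbered, some $F_v$ differs from $F'_v$. So there is a least $e$ with $\lambda^{(e)}\ne\lambda'^{(e)}$, and $1\le e<b$. Choose the direction that makes $e$ as large as possible, and put
\[
a=\lambda^{(e)}-\lambda'^{(e)}\ne0.
\]
By \eqref{eq:exp}, the coefficient $[t^k](F_I-F'_I)$ is $0$ for $k<e$ and is $a(I)$ for $k=e$.

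Apply \eqref{eq:data} with type $(r)$ and $e_1=e$. This gives $a_1+\dots+a_r=0$. Then apply it with type $(j,r-j)$ and $(e_1,e_2)=(e,0)$, for $2\le j\le r-1$. This gives
\[
a_1+\dots+a_j=a_1+\dots+a_{r-j}.
\]
The case $j=1$ of this identity is the same as the case $j=r-1$. So it holds for all $j$, and $a$ is antisymmetric.

\emph{Step 4: the first asymmetry.} Put $\mu^{(k)}=\lambda^{(k)}+\lambda'^{(k)}$. Suppose that $\mu^{(k)}$ were symmetric for all $k\le e$. Then $\lambda^{(k)}=\lambda'^{(k)}$ would be symmetric for $k<e$, and $\lambda^{(e)}=\frac12(\mu^{(e)}+a)$ would be the reflection of $\lambda'^{(e)}=\frac12(\mu^{(e)}-a)$. Reversing $T'$ would then increase $e$, contrary to our choice. So there is a least $h\le e$ for which $\mu^{(h)}$ is not symmetric. Let $g\ne0$ be its antisymmetric part.

For $k<h$, the sequence $\lambda^{(k)}=\lambda'^{(k)}$ is symmetric. Hence, by \eqref{eq:exp},
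\[
\rho(I):=[t^h](F_I+F'_I)=g(I)+\psi(I),
\]
where $\psi(I)$ is unchanged when $I$ is reflected.

Now take any type with $2\le m\le 4$ and $j_1,j_2\ge2$. Apply \eqref{eq:data} with $(e_1,e_2)=(e,h)$ and with $(e_1,e_2)=(h,e)$, the other $e_i$ being zero. Using the identity
\[
2(YZ-Y'Z')=(Y-Y')(Z+Z')+(Y+Y')(Z-Z'),
\]
we obtain
\[
\sum_{(I_1,\dots,I_m)}\bigl(a(I_1)\rho(I_2)+\rho(I_1)a(I_2)\bigr)=0.
\]
(If $h<e$, this is the sum of the two equations. If $h=e$, it is either one of them.) The terms involving $\psi$ change sign under reflection, so they sum to zero. What remains is \eqref{eq:bilinear}. Since $a$ and $g$ are nonzero, this contradicts Lemma~\ref{lem:bilinear}, applied over $\Q(w)$.
\end{proof}

\section{Degree sums and the chromatic symmetric function}\label{sec:sums}

Theorem~\ref{thm:complete} turns both questions of the introduction into questions about a single statistic.

\begin{corollary}
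Question~\ref{q:stanley} has an affirmative answer if and only if $\X_T$ determines $\Gh_T$ for all trees $T$. Question~\ref{q:order} has an affirmative answer if and only if some fixed $\G^{(m)}_T$ does.
\end{corollary}

The proofs of Crew's conjecture in \cite{apmwz} and \cite{liutang} construct linear maps that send $\X_T$ to $\G_T$. No argument of this kind is available for two sets.

\begin{proposition}
No linear map sends $\X_T$ to $\Gh_T$ for all trees of order $7$.
\end{proposition}

\begin{proof}
Let $S(a,b,c)$ be the spider with legs of lengths $a$, $b$ and $c$. Let $Y_k$ be the chromatic symmetric function of the path of order $k$. Orellana and Scott \cite{os} proved that $\X_G=\X_{G-e_1}+\X_{G-e_2}-\X_{G-e_1-e_2}$ whenever $e_1$ and $e_2$ are two edges of a triangle in a graph $G$. Form $G$ from $S(a,b,c)$ by joining the first vertices of the second and third legs. Let $e_1$ be the first edge of the second leg. Comparing the two choices of $e_2$ gives
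\[
\X_{S(a,b,c)}-\X_{S(a+1,b-1,c)}=Y_{a+c+1}Y_b-Y_{a+1}Y_{b+c}.
\]
The right side equals $Y_3Y_4-Y_2Y_5$ for both $(a,b,c)=(1,4,1)$ and $(a,b,c)=(1,3,2)$. Hence
\[
\X_{S(1,1,4)}+\X_{S(2,2,2)}=2\,\X_{S(1,2,3)}.
\]
(All linear relations among spiders are described in \cite{tang}.) The coefficient of $x^2w^2$ in $Q_4$ is a coefficient of $\Gh_T$. It counts the subtrees of order $2$ whose removal leaves components of orders $1$ and $4$. Its values on these three spiders are $3$, $0$ and $1$, and $3+0\ne2\cdot1$.
\end{proof}

\subsection{Future work}

The proof of Theorem~\ref{thm:families}\ref{part:triple} needs a triple root, because a double root of $\varphi_x$ is only a simple zero of its derivative. The most natural case that it misses is the following.

\begin{question}
Let $T$ be formed by joining the roots of two copies of a rooted tree by an edge. Does $\X_T$ determine $T$?
\end{question}

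In Theorem~\ref{thm:families}\ref{part:string}, the common order of the beads is what lets the order of a subtree reveal how many beads it meets. We do not know how to dispense with it, even for small beads.

\begin{question}
Fix $b$. Among the trees obtained by attaching rooted trees of order at most $b$ to the vertices of a path, are all but finitely many determined by $\X_T$?
\end{question}

\end{document}
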